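\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\n{\mathbf{n}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Oscillating Solutions and Haraux's Problem]{Oscillating Solutions, Quasi-Periodic Forcing and Haraux's Problem on Monotone Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haraux asked in 1977 whether a precompact solution of $u'+Au\ni f(t)$, with $A$ maximal monotone and $f$ almost periodic, must be asymptotically almost periodic. We prove that this fails in finite dimension even when $f$ is a trigonometric polynomial. Every trigonometric polynomial with at least four rationally independent frequencies forces a counterexample, and so do some with two. Quasi-periodic counterexamples exist for every frequency vector of rank at least two. Our solutions are not even almost periodic in the mean. In the other direction, we prove that the answer is positive, in every Hilbert space, when $A$ is the sum of a real-analytic monotone map and the gradient of a convex $C^1$ function.
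\end{abstract}

\maketitle

\section{\bf Introduction}

Let $H$ be a real Hilbert space. A set $A\subset H\times H$ is {\em monotone} if $\langle b-b',p-p'\rangle\ge0$ whenever $(p,b),(p',b')\in A$. It is {\em maximal monotone} if no larger set is monotone. We regard $A$ as a multivalued operator and study
\begin{equation}\label{eq}
u'(t)+Au(t)\ni f(t),
\end{equation}
where $f:\R\to H$ is {\em almost periodic}, that is, a uniform limit of trigonometric polynomials. A solution is a locally absolutely continuous function which satisfies (\ref{eq}) almost everywhere. Solutions $u,\tilde u$ with forcing terms $f,\tilde f$ obey
\begin{equation}\label{contr}
|u(t)-\tilde u(t)|\le |u(0)-\tilde u(0)|+\int_0^t|f-\tilde f|,\qquad t\ge0
\end{equation}
(see \cite{Br}). We call $u$ {\em asymptotically almost periodic} if $|u(t)-p(t)|\to0$ as $t\to+\infty$ for some almost periodic $p$.

Haraux asked whether every solution of (\ref{eq}) with precompact range on $[0,\infty)$ is asymptotically almost periodic. The question dates from 1977 and is listed as open in his collection of problems \cite{Ha3}. The autonomous case goes back to Dafermos and Slemrod \cite{DS}. Haraux obtained a positive answer when $f$ is periodic \cite{Ha1}, when $\dim H\le2$ \cite{Ha2}, and when $A$ is linear or a subdifferential (see \cite{Ha3}). The existence of at least one almost periodic solution was studied by Ishii \cite{Is}.

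If $A$ may depend on time, there are easy counterexamples (see \cite{Ha1}). For instance, the solutions of
\begin{equation}\label{rot}
\zeta'+ia(t)\zeta=0,\qquad \zeta\in\C,
\end{equation}
need not be almost periodic when $a$ is real and almost periodic. The difficulty in (\ref{eq}) is that time enters only through a translation of the velocity, which is the same at all points.

In this paper we treat the two classical special cases: quasi-periodic forcing and analytic operators. Let $\omega\in\R^d$ have rationally independent coordinates. Our main result is that the answer is negative for {\em every} trigonometric polynomial whose frequencies generate the group $\omega_1\Z+\dots+\omega_d\Z$, provided that
\begin{equation}\label{dio}
\inf_{k\in\Z^d\setminus\{0\}}|k|^2\,|k\cdot\omega|=0 .
\end{equation}
This condition always holds when $d\ge4$. If general quasi-periodic forcing is allowed, the answer is negative for every $\omega$ with $d\ge2$. So, among frequency groups of finite rank, Haraux's theorem for periodic forcing cannot be extended at all. On the other hand, the answer is positive for all almost periodic forcing terms when $A$ is real-analytic.

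The counterexamples hide an equation (\ref{rot}) inside (\ref{eq}). We make a disc of solutions move quasi-periodically, and the points of the disc turn because its plane turns. This is the geometric phase of Pancharatnam and Berry \cite{Be}. The moving plane is built from infinitely many spirals of the kind introduced by Nash \cite{Na}. As in the method of Anosov and Katok \cite{AK}, the motion is quasi-periodic at each stage and ceases to be so in the limit. The resulting phase is a lacunary series similar to the one used by Furstenberg \cite{Fu}.

The paper is arranged as follows. In Section 2, we define oscillating functions (Definition~\ref{osc}), which stay far from all almost periodic functions. In Section 3, we define admissible triples (Definition~\ref{adm}) and show that each one produces a maximal monotone operator with an explicit solution (Proposition~\ref{real}). In Section 4, we construct admissible triples with oscillating phase (Proposition~\ref{limit}). In Section 5, we give the counterexamples for trigonometric polynomials (Theorem~\ref{main1}) and for arbitrary frequency vectors (Theorem~\ref{main2}). In Section 6, we prove the positive result (Theorem~\ref{main3}), which covers all polynomial monotone vector fields (Corollary~\ref{poly}).

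\section{\bf Oscillating Functions}

The following is a uniform, continuous-time form of the oscillating sequences of Fan and Jiang \cite{FJ}.

\begin{definition}\label{osc}
For a bounded continuous function $g:\R\to\C^M$, put
$$
\sigma_T(g)=\sup_{s,\mu\in\R}\Big|\frac1T\int_s^{s+T}g(t)e^{-i\mu t}\,dt\Big| .
$$
We say that $g$ is {\em oscillating} if $\sigma_T(g)\to0$ as $T\to\infty$.
\end{definition}

\begin{proposition}\label{far}
The product of a scalar oscillating function and an almost periodic function is oscillating. If $g$ is oscillating and $|g|\equiv1$, then for every almost periodic $p:\R\to\C^M$,
$$
\liminf_{T\to\infty}\frac1T\int_0^T|g(t)-p(t)|^2\,dt\ge1 .
$$
\end{proposition}

\begin{proof}
The first assertion is clear for trigonometric polynomials and passes to uniform limits. For the same reason the averages of $\langle g,p\rangle$ tend to zero. Now use $|g-p|^2\ge1-2\Re\langle g,p\rangle$.
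\end{proof}

\begin{proposition}\label{lac}
To each finite list $\lambda_1,\dots,\lambda_J$ of positive numbers, $J\ge0$, one can assign a number $\epsilon(\lambda_1,\dots,\lambda_J)>0$ with the following property. If $0<\lambda_{J+1}<\epsilon(\lambda_1,\dots,\lambda_J)$ for all $J\ge0$, then $\sum\lambda_j<\infty$ and the function
$$
\zeta(t)=\exp\Big(-i\sum_{j=1}^\infty\sin\lambda_jt\Big)
$$
is oscillating.
\end{proposition}

\begin{proof}
The function $p_J(t)=\exp(-i\sum_{j\le J}\sin\lambda_jt)$ is an absolutely convergent sum of characters of $\R$. Let $m_J>0$ be the largest modulus of its coefficients, so that $m_0=1$. Let $\kappa$ be the largest modulus of a Fourier coefficient of $e^{-i\sin t}$. This function has modulus one and is not a multiple of a character, so $\kappa<1$ by Parseval's identity. Fix $\kappa'\in(\kappa,1)$.

Truncate the series of $p_J$ and of $e^{-i\sin t}$ to finite sums, with small errors in the $\ell^1$ norm of the coefficients. If $\lambda_{J+1}$ is small, then all the frequencies $\mu+n\lambda_{J+1}$ in the product of the two finite sums are distinct. Hence $m_{J+1}\le\kappa'm_J$ for all small enough $\lambda_{J+1}$.

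If the frequencies of a finite sum are $\gamma$-separated, then at most one of them is at distance less than $\gamma/2$ from a given $\mu$. The others contribute $O(1/(\gamma T))$ to the average in Definition~\ref{osc}. So there is a number $T_J\geq 1$, depending only on $\lambda_1,\dots,\lambda_J$, with $\sigma_{T_J}(p_J)\le2m_J$.

Choose $\epsilon(\lambda_1,\dots,\lambda_J)$ so small that $m_{J+1}\le\kappa'm_J$ and $\lambda_{J+1}\max_{l\le J}T_l\le2^{-J-1}$. Then $\sum_{j>J}\sin\lambda_jt$ varies by at most $2^{-J}$ on any interval of length $T_J$. Cutting a long interval into intervals of this length gives
$$
\sigma_T(\zeta)\le2(\kappa')^J+2^{-J}+T_J/T .
$$
Let $T\to\infty$ and then $J\to\infty$.
\end{proof}

\section{\bf Admissible Triples}

Until the end of Section 5, $d\ge2$ and $\omega\in\R^d$ has rationally independent coordinates. Let $\T^d=\R^d/(2\pi\Z)^d$, and let $\rho=\rho(y,y')$ be its Euclidean distance. For a function $g$ on $\T^d$ we write
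$$
\partial g(y)=\frac{d}{dt}\Big|_{t=0}g(y+t\omega),\qquad \delta g=g(y)-g(y').
$$
On a function of $(y,y')$, the operator $\partial$ moves both variables. Ordinary partial derivatives are denoted by $D_1,\dots,D_d$. The Hermitian product of $\C^M$ is linear in its first argument, and its real part makes $\C^M$ a real Hilbert space.

\begin{definition}\label{adm}
Let $x:\T^d\to\R^m$, $e:\T^d\to\C^M$ and $a:\T^d\to\R$ be continuous. Assume that $|e|\equiv1$ and that $\partial x$, $\partial e$ exist and are continuous. Put
$$
V=\partial e-iae,\qquad K(y,y')=\langle V(y),e(y')\rangle+\langle e(y),V(y')\rangle .
$$
The triple $(x,e,a)$ is {\em admissible} if $|K(y,y')|\le|\delta x|^2$ for all $y,y'$. Its {\em phase} is the function
$$
\zeta(t)=\exp\Big(-i\int_0^ta(s\omega)\,ds\Big).
$$
\end{definition}

\begin{proposition}\label{real}
Let $(x,e,a)$ be admissible, with phase $\zeta$. Let $B$ be a linear map of $\R^m$ such that $\langle B\xi,\xi\rangle\ge|\xi|^2$ for all $\xi$. Then there is a maximal monotone operator $A$ on $\R^m\times\C^M$ for which
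$$
u(t)=\big(x(t\omega),\ \zeta(t)e(t\omega)\big)
$$
is a $C^1$ solution on $\R$ of (\ref{eq}) with $f(t)=\big((\partial x+Bx)(t\omega),\,0\big)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of all pairs
$$
\Big(\big(x(y),\,ze(y)\big),\ \big(Bx(y),\,-zV(y)\big)\Big),\qquad y\in\T^d,\quad z\in\C,\ |z|\le1 .
$$
We have $\Re\langle V,e\rangle=\frac12\partial|e|^2=0$. So for the elements of $\Gamma$ given by $(y,z)$ and $(y',z')$, the product in the definition of monotonicity is
\begin{align*}
&\langle B\delta x,\delta x\rangle-\Re\big\langle zV(y)-z'V(y'),\,ze(y)-z'e(y')\big\rangle\\
&\qquad=\langle B\delta x,\delta x\rangle+\Re\big(z\overline{z'}K(y,y')\big)\ \ge\ |\delta x|^2-|K(y,y')|\ \ge\ 0 .
\end{align*}
By Zorn's lemma, $\Gamma$ is contained in a maximal monotone set $A$. Finally,
$$
u'(t)=\big(\partial x(t\omega),\,\zeta(t)V(t\omega)\big),
$$
so $(u(t),f(t)-u'(t))\in\Gamma$ for every $t$.
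\end{proof}

\begin{example}\label{gauge}
Let $E:\T^d\to\C^M$ and $\Psi:\T^d\to\R$ be smooth, with $|E|\equiv1$. Put
$$
G_E(y,y')=\langle E(y),E(y')\rangle,\qquad e=e^{i\Psi}E,\qquad a=\partial\Psi .
$$
Then $V=e^{i\Psi}\partial E$ and $K=e^{i\delta\Psi}\partial G_E$. Thus $(x,e,a)$ is admissible as soon as $x$ is smooth and $|\partial G_E|\le|\delta x|^2$.
\end{example}

The phase in this example is quasi-periodic. We will take a limit of such triples in which $e$ and $a$ converge, while $E$ and $\Psi$ do not.

\section{\bf Twisting}

From now on $M=3d+3$.

\begin{definition}\label{free}
A smooth map $E:\T^d\to\C^M$ with $|E|\equiv1$ is {\em free} if, at every point, the $d+1$ vectors $E,D_1E,\dots,D_dE$ together with their complex conjugates are linearly independent over $\C$.
\end{definition}

Let $\mathcal L(y)$ be the complex span of these $d+1$ vectors. Freeness means that $\mathcal L+\overline{\mathcal L}$ has dimension $2d+2$. The space $\mathcal L(y)$ is unchanged when $E$ is multiplied by a smooth function of modulus one, so this operation preserves freeness.

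\begin{example}\label{start}
Let $b_0,\dots,b_{2d+1}$ be orthonormal vectors in $\R^M$, and put $y_0=0$. The map
$$
E_0(y)=\frac1{\sqrt{2d+2}}\sum_{l=0}^de^{iy_l}\,(b_{2l}+ib_{2l+1})
$$
is free. Since $G_{E_0}$ depends only on $y-y'$, we have $\partial G_{E_0}=0$.
\end{example}

We use the standard fact that a smooth real vector bundle of rank greater than $d$ over $\T^d$ has a nowhere vanishing smooth section. If $E$ is free, the real vectors orthogonal to $\mathcal L+\overline{\mathcal L}$ form a bundle of rank $d+1$. So there is a smooth map $\n:\T^d\to\R^M$ with
\begin{equation}\label{normal}
|\n|\equiv1,\qquad \langle E,\n\rangle=\langle D_lE,\n\rangle=0\quad(1\le l\le d).
\end{equation}
For $k\in\Z^d$ we write $\lambda=k\cdot\omega$ and $\chi=|e^{ik\cdot y}-e^{ik\cdot y'}|$.

\begin{proposition}\label{twist}
Let $E$ be free and let $\n$ satisfy (\ref{normal}). There are constants $C$ and $r_0\in(0,1/2)$, depending only on $E$, $\n$ and $\omega$, with the following property. Let $0<r\le r_0$, let $k\in\Z^d$ satisfy $0<\lambda\le1$, and put
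$$
\Theta(y)=r^{-2}\sin(k\cdot y),\qquad W=\sqrt{1-r^2}\,E+re^{i\Theta}\n,\qquad E^+=e^{-ir^2\Theta}W .
$$
Then $E^+$ is free, and
\begin{gather}
|W-E|+|\partial W-\partial E|\le C(r+\lambda/r),\label{close}\\
|\partial G_{E^+}|\le|\partial G_E|+C(r+\lambda/r)\rho^2+C\lambda r^{-2}\chi^2 .\label{gram}
\end{gather}
\end{proposition}

\begin{proof}
We have $|W|\equiv1$ by (\ref{normal}). Let $\pi(y)$ be the orthogonal projection onto $\mathcal L(y)+\overline{\mathcal L(y)}$. It commutes with complex conjugation and annihilates $\n(y)$. Hence
$$
\pi W=\sqrt{1-r^2}\,E,\qquad \pi D_lW=\sqrt{1-r^2}\,D_lE+re^{i\Theta}\pi D_l\n .
$$
No derivative of $\Theta$ appears here. So for $r\le r_0$, with $r_0$ independent of $k$, these vectors and their conjugates are linearly independent. Therefore $W$ and $E^+$ are free. The bound (\ref{close}) follows from $|\partial\Theta|\le\lambda r^{-2}$.

To prove (\ref{gram}), write $G=G_E$ and
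$$
X(y,y')=\langle E(y),\n(y')\rangle,\qquad \nu(y,y')=\langle\n(y),\n(y')\rangle=1-\tfrac12|\delta\n|^2 .
$$
The formula for $\nu$ holds because $\n$ is real. By (\ref{normal}), the smooth function $(y',h)\mapsto X(y'+h,y')$ vanishes to second order at $h=0$. The same is true of $1-\nu$. In the variables $(y',h)$ the operator $\partial$ acts on $y'$ alone. Thus
\begin{equation}\label{taylor}
|X|+|\partial X|+|1-\nu|+|\partial\nu|\le C\rho^2,\qquad |1-G|\le C\rho .
\end{equation}
Put $s=\delta\Theta$. Expanding the Hermitian product gives
$$
G_{E^+}=e^{-ir^2s}\big[(1-r^2)G+r^2\nu e^{is}+R\big],
$$
where
$$
R=r\sqrt{1-r^2}\,\Big(X(y,y')e^{-i\Theta(y')}+\overline{X(y',y)}\,e^{i\Theta(y)}\Big).
$$
By (\ref{taylor}), $|R|\le Cr\rho^2$ and $|\partial R|\le C(r+\lambda/r)\rho^2$. Now differentiate:
\begin{align*}
e^{ir^2s}\,\partial G_{E^+}={}&(1-r^2)\,\partial G+r^2e^{is}\,\partial\nu+\partial R\\
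&+ir^2\,\partial s\,\big[(1-r^2)(\nu e^{is}-G)-R\big].
\end{align*}
The first line on the right is at most $|\partial G|+C(r+\lambda/r)\rho^2$ in modulus. For the second line we use
$$
|r^2\partial s|=\lambda\,|\cos(k\cdot y)-\cos(k\cdot y')|\le\lambda\chi
$$
and
$$
|\nu e^{is}-G|\le|s|+C\rho\le r^{-2}\chi+C\rho .
$$
So its modulus is at most $\lambda r^{-2}\chi^2+C\lambda\chi\rho$. Since $2\chi\rho\le\chi^2+\rho^2$, we obtain (\ref{gram}).
\end{proof}

\begin{remark}
The spiral changes $E$ only by $O(r)$. However, it turns so many times that it encloses an area of order one. The factor $e^{-ir^2\Theta}=e^{-i\sin(k\cdot y)}$ is the corresponding geometric phase. Without it, $\partial G_{E^+}$ would contain a term of first order in $\rho$.
\end{remark}

The last term of (\ref{gram}) is harmless under the condition (\ref{dio}). For other frequency vectors we will absorb it by twisting $x$ as well. Call a smooth map $x:\T^d\to\R^m$ an {\em embedding} if $|\delta x|\ge c\rho$ for some $c>0$.

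\begin{proposition}\label{twistx}
Let $x:\T^d\to\R^m$ be an embedding, with $m\ge2d+2$. There are constants $C,C_0,C_1,\dots$ such that, for $0<\eta\le1$ and $k\in\Z^d$ with $0<\lambda\le1$, some smooth map $x^+:\T^d\to\R^m$ satisfies
$$
|\delta x^+|^2\ge(1-C\eta)|\delta x|^2+\tfrac12\eta^2\chi^2,\qquad |\partial^l(x^+-x)|\le C_l\,\eta\quad(l\ge0).
$$
\end{proposition}

\begin{proof}
The normal bundle of $x$ has rank at least $d+2$, so it has two orthonormal smooth sections $\n_1,\n_2$. Put
$$
x^+=x+\eta z,\qquad z(y)=\cos(k\cdot y)\,\n_1(y)+\sin(k\cdot y)\,\n_2(y).
$$
The bounds on the derivatives are clear. The vector $\delta z$ differs by $O(\rho)$ from a vector of length $\chi$, so $|\delta z|^2\ge\frac12\chi^2-C\rho^2$. By Taylor's formula, $\langle\delta x,\n_l(y)\rangle$ and $\langle\delta x,\n_l(y')\rangle$ are $O(\rho^2)$, so $|\langle\delta x,\delta z\rangle|\le C\rho^2$. These constants do not depend on $k$. Expand $|\delta x+\eta\,\delta z|^2$ and use $\rho\le|\delta x|/c$.
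\end{proof}

\begin{proposition}\label{limit}
Let $x_0:\T^d\to\R^m$ be an embedding. Assume that
\begin{itemize}
\item[(a)] $\omega$ satisfies (\ref{dio}), or
\item[(b)] $m\ge2d+2$.
\end{itemize}
Then there is an admissible triple $(x,e,a)$ whose phase is oscillating. In case (a) we have $x=x_0$. In case (b) all the derivatives $\partial^lx$ exist and are continuous.
\end{proposition}

\begin{proof}
Put $\theta_j=1-2^{-j-1}$. We construct free maps $E_j$, embeddings $x_j$ and vectors $k_j\in\Z^d$, with $\lambda_j=k_j\cdot\omega>0$, such that
\begin{equation}\label{ind}
|\partial G_{E_j}|\le\theta_j|\delta x_j|^2 .
\end{equation}
We also put
$$
\Psi_j(y)=\sum_{l=1}^j\sin(k_l\cdot y),\qquad e_j=e^{i\Psi_j}E_j,\qquad a_j=\partial\Psi_j .
$$
For $j=0$, take $E_0$ from Example~\ref{start}. Suppose that stage $j$ is complete. Below, $C$ denotes constants which depend only on the data of that stage. Apply Proposition~\ref{twist} to $E_j$, and set $E_{j+1}=E^+$ and $k_{j+1}=k$. By (\ref{gram}), (\ref{ind}) and $\rho\le C|\delta x_j|$,
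\begin{equation}\label{step}
|\partial G_{E_{j+1}}|\le\big(\theta_j+C(r+\lambda/r)\big)|\delta x_j|^2+C\lambda r^{-2}\chi^2 .
\end{equation}

In case (a), keep $x_{j+1}=x_j$. We have $\chi\le|k|\rho\le C|k|\,|\delta x_j|$. First choose $r$ small. Then use (\ref{dio}) to choose $k$ with $\lambda>0$ and $|k|^2\lambda$ much smaller than $r^2$. Now (\ref{step}) gives (\ref{ind}) at stage $j+1$.

In case (b), take $x_{j+1}=x_j^+$ from Proposition~\ref{twistx}, with the same $k$. First choose $r$ and $\eta$ so small that $C\eta<1$ and $\theta_j+2Cr\le\theta_{j+1}(1-C\eta)$. Since $d\ge2$, the number $\lambda=k\cdot\omega>0$ can be made arbitrarily small. Choose it so that $\lambda\le r^2$ and $C\lambda r^{-2}\le\eta^2/4$. Then $x_{j+1}$ is an embedding. As $\theta_{j+1}\ge1/2$, (\ref{step}) again gives (\ref{ind}) at stage $j+1$.

In both cases $e_{j+1}=e^{i\Psi_j}W$. So by (\ref{close}) and Proposition~\ref{twistx}, the same order of choices allows us to require also that
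\begin{gather*}
|e_{j+1}-e_j|+|\partial e_{j+1}-\partial e_j|\le2^{-j},\qquad
|\partial^l(x_{j+1}-x_j)|\le2^{-j}\quad(l\le j+1),\\
\lambda_{j+1}<\epsilon(\lambda_1,\dots,\lambda_j),
\end{gather*}
where $\epsilon$ is the function of Proposition~\ref{lac}. This completes the induction.

The sequences $e_j$, $\partial e_j$ and $\partial^lx_j$ converge uniformly. So does
$$
a_j(y)=\sum_{l\le j}\lambda_l\cos(k_l\cdot y).
$$
Let $(x,e,a)$ be the limit of $(x_j,e_j,a_j)$. Each $(x_j,e_j,a_j)$ is admissible by (\ref{ind}) and Example~\ref{gauge}, and the inequality $|K|\le|\delta x|^2$ passes to the limit. The phase of the limit is $\exp(-i\sum_j\sin\lambda_jt)$, which is oscillating by Proposition~\ref{lac}.
\end{proof}

\section{\bf Quasi-Periodic Forcing}

The frequencies of a trigonometric polynomial $f:\R\to\R^n$ generate a free abelian subgroup of $\R$. We call a basis $\omega=(\omega_1,\dots,\omega_d)$ of this group a {\em frequency basis} of $f$. The condition (\ref{dio}) does not depend on the choice of the basis, and it forces $d\ge2$. We identify $\R^n$ with a coordinate subspace of $\R^N$ when $N\geq n$.

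Here is our main result.

\begin{theorem}\label{main1}
Let $f:\R\to\R^n$ be a trigonometric polynomial whose frequency basis $\omega\in\R^d$ satisfies (\ref{dio}). Let $L$ be the number of its nonzero frequencies, and put $N=n+L+6d+6$. Then there are a maximal monotone operator $A$ on $\R^N$ and a bounded $C^1$ solution $u:\R\to\R^N$ of (\ref{eq}) such that
\begin{equation}\label{mean}
\liminf_{T\to\infty}\frac1T\int_0^T|u(t)-p(t)|^2\,dt\ge1
\end{equation}
for every almost periodic function $p$. In particular, $u$ is not asymptotically almost periodic.
\end{theorem}

\begin{proof}
Write $f(t)=F(t\omega)$ with
$$
F(y)=\sum_{k\in\Lambda}c_ke^{ik\cdot y},\qquad c_{-k}=\overline{c_k}\ne0,
$$
where the finite symmetric set $\Lambda$ generates $\Z^d$. Choose $b\in\R^n$ such that $b\cdot c_k\ne0$ for all $k\in\Lambda$. Define a linear map of $\R^n\times\R^L$ by
$$
B(\xi,\eta)=\Big(2\xi,\ \big((l+1)\eta_l-\varepsilon\,b\cdot\xi\big)_{1\le l\le L}\Big).
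$$
For a small $\varepsilon>0$ we have $\langle Bv,v\rangle\ge|v|^2$ for all $v$. The equation $\partial x_0+Bx_0=(F,0)$ has the real solution $x_0=(\xi,\eta)$ given by
$$
\xi(y)=\sum_{k\in\Lambda}\frac{c_k\,e^{ik\cdot y}}{2+ik\cdot\omega},\qquad
\eta_l(y)=\varepsilon\sum_{k\in\Lambda}\frac{(b\cdot c_k)\,e^{ik\cdot y}}{(2+ik\cdot\omega)(l+1+ik\cdot\omega)} .
$$
The numbers $k\cdot\omega$ are distinct. So the Cauchy matrix $\big((l+1+ik\cdot\omega)^{-1}\big)$, with $1\le l\le L$ and $k\in\Lambda\setminus\{0\}$, is invertible. It follows that
$$
|\delta\eta|\ge c\sum_{k\in\Lambda}|e^{ik\cdot y}-e^{ik\cdot y'}|
$$
for some $c>0$. Each coordinate function $e^{iy_l}$ is a product of characters from $\Lambda$, so the right side is at least a positive multiple of $\rho$. Thus $x_0$ is an embedding.

Proposition~\ref{limit}(a) gives an admissible triple $(x_0,e,a)$ with oscillating phase $\zeta$. Proposition~\ref{real} gives a maximal monotone operator on $\R^{n+L}\times\C^{3d+3}=\R^N$ and a bounded solution whose forcing term is $f$. The last component $\zeta(t)e(t\omega)$ of this solution has norm one. It is oscillating by Proposition~\ref{far}, and the same proposition gives (\ref{mean}).
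\end{proof}

\begin{corollary}\label{four}
The conclusion of Theorem~\ref{main1} holds for every trigonometric polynomial which has at least four rationally independent frequencies.
\end{corollary}

\begin{proof}
By Dirichlet's box principle, $|k\cdot\omega|\le C|k|^{-(d-1)}$ for infinitely many $k\in\Z^d$. For $d\ge4$ this implies (\ref{dio}).
\end{proof}

\begin{example}
A single scalar input is enough. The forcing term
$$
f(t)=\cos t+\cos\sqrt2\,t+\cos\sqrt3\,t+\cos\sqrt5\,t,
$$
acting on one coordinate, gives a counterexample in $\R^{39}$. If $\alpha$ is irrational and $\inf q^3|\alpha-p/q|=0$ over all rationals $p/q$, then $f(t)=\cos t+\cos\alpha t$ gives a counterexample in $\R^{23}$.
\end{example}

No arithmetic condition is needed if we allow infinitely many harmonics.

\begin{theorem}\label{main2}
Let $d\ge2$, let $\omega\in\R^d$ have rationally independent coordinates, and put $N=8d+8$. There are a maximal monotone operator $A$ on $\R^N$ and a continuous map $F:\T^d\to\R^N$ such that (\ref{eq}), with $f(t)=F(t\omega)$, has a bounded solution satisfying (\ref{mean}) for every almost periodic $p$. Moreover, $f$ is $C^\infty$ and all its derivatives are quasi-periodic.
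\end{theorem}

\begin{proof}
Start from the embedding $x_0(y)=(e^{iy_1},\dots,e^{iy_d},0)\in\C^{d+1}=\R^{2d+2}$. Apply Proposition~\ref{limit}(b), and then Proposition~\ref{real} with $B$ equal to the identity. The forcing term is given by $F=(\partial x+x,0)$, and every $\partial^lF$ is continuous. As before, Proposition~\ref{far} gives (\ref{mean}).
\end{proof}

\begin{remark}
The operators in Theorems~\ref{main1} and~\ref{main2} are obtained by maximal extension. We do not claim that they are smooth or single-valued, and we have not tried to minimize $N$. We do not know whether a trigonometric polynomial can force a counterexample when $A$ is smooth, or when (\ref{dio}) fails, as it does for $\omega=(1,\sqrt2)$.
\end{remark}

\section{\bf Analytic Operators}

In this section $H$ is any real Hilbert space. We call a continuous map $A_0:H\to H$ {\em analytic on lines} if $\theta\mapsto\langle A_0(p+\theta\xi),h\rangle$ is real-analytic on $\R$ for all $p,\xi,h\in H$. Every real-analytic map has this property.

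We begin with the structure of the limit set, for a continuous monotone map $A:H\to H$. Let $u$ be a solution of (\ref{eq}) with precompact range on $[0,\infty)$. Write $y_t=y(\cdot+t)$, and let $Y$ be the closure of $\{f_t:t\in\R\}$ in the supremum norm. Then $Y$ is compact, and the translation flow on $Y$ is minimal and isometric. Let $\Omega\subset Y\times H$ be the compact set of all limits of $(f_{t_n},u(t_n))$ with $t_n\to\infty$. Let $\Omega_y\subset H$ be its fibre over $y$.

The derivative of $u$ is bounded. So by the Arzel\`a--Ascoli theorem, each $(y,p)\in\Omega$ lies on a $C^1$ solution $p(\cdot)$ of $p'+Ap=y$, defined on $\R$, with $p(0)=p$ and $p(t)\in\Omega_{y_t}$. All fibres are nonempty by minimality. By (\ref{contr}), for $t\ge0$ the rule $U_tp=p(t)$ defines a $1$-Lipschitz map of $\Omega_y$ onto $\Omega_{y_t}$.

The next proposition is a form of classical results on uniformly stable solutions (see \cite{SS}). We include a proof.

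\begin{proposition}\label{struct}
The map $y\mapsto\Omega_y$ is continuous for the Hausdorff distance $d_H$, and every $U_t$ is an isometry. There is a point $p\in\Omega_f$ such that $|u(t)-p(t)|\to0$.
\end{proposition}

\begin{proof}
The map $y\mapsto\Omega_y$ is upper semicontinuous, so it has a point of continuity $y_*$ by Fort's theorem \cite{Fo}. Given $\varepsilon>0$, choose $\gamma>0$ so that any two fibres over the ball of radius $2\gamma$ about $y_*$ are $\varepsilon$-close. By minimality there is $T>0$ such that each $y$ has a time $t\in[0,T]$ with $\|y_{-t}-y_*\|<\gamma$. If $\|y-y'\|<\min(\gamma,\varepsilon/T)$, then the fibres over $y_{-t}$ and $y'_{-t}$ are $\varepsilon$-close. Since $U_t$ is onto, (\ref{contr}) gives $d_H(\Omega_y,\Omega_{y'})\le2\varepsilon$. This proves continuity.

Fix $y$ and choose $t_n\to\infty$ with $y_{t_n}\to y$. A subsequence of the maps $U_{t_n}$ converges uniformly on $\Omega_y$ to a $1$-Lipschitz map of $\Omega_y$ into itself. The limit is onto, because $\Omega_{y_{t_n}}\to\Omega_y$. A $1$-Lipschitz map of a compact metric space onto itself is an isometry. Distances between solutions do not increase, so they are constant.

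By continuity of the fibres, the distance from $u(t)$ to $\Omega_{f_t}$ tends to zero. Hence there are $p_n\in\Omega_f$ with $|u(n)-U_np_n|\to0$. If $p$ is a limit point of $(p_n)$, then $\liminf|u(n)-U_np|=0$. By (\ref{contr}), $|u(t)-p(t)|\to0$.
\end{proof}

\begin{theorem}\label{main3}
Let $A=A_0+\nabla\Phi$, where $A_0:H\to H$ is monotone and analytic on lines, and $\Phi:H\to\R$ is convex and $C^1$. Let $f$ be almost periodic. Then every solution of (\ref{eq}) with precompact range on $[0,\infty)$ is asymptotically almost periodic.
\end{theorem}

\begin{proof}
By Proposition~\ref{struct}, it is enough to show that each solution $p(\cdot)$ in $\Omega$ is almost periodic.

Take two such solutions $p(\cdot),q(\cdot)$ over the same $y$, and put $\xi=q-p$. The norm of $\xi$ is constant, so $\langle Aq-Ap,q-p\rangle=0$ at all times. Both summands of $A$ are monotone. Hence
$$
\langle A_0q-A_0p,q-p\rangle=0,\qquad\langle\nabla\Phi(q)-\nabla\Phi(p),q-p\rangle=0 .
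$$
By convexity, the second equality gives $\Phi(q)=\Phi(p)+\langle\nabla\Phi(p),q-p\rangle$. Thus $\nabla\Phi(p)$ is a subgradient at $q$, and so it equals $\nabla\Phi(q)$. Therefore $\xi'=-(A_0q-A_0p)$.

Next we use Minty's argument \cite{Mi}. For $0\le\theta\le1$, put $w=(1-\theta)p+\theta q$ and $b=(1-\theta)A_0p+\theta A_0q$. The first equality above shows that, for every $z\in H$,
$$
\langle b-A_0z,w-z\rangle=(1-\theta)\langle A_0p-A_0z,p-z\rangle+\theta\langle A_0q-A_0z,q-z\rangle\ge0 .
$$
Taking $z=w+\varepsilon h$ and letting $\varepsilon\to0$ from both sides, we get $b=A_0w$. So $A_0$ is affine on the segment $[p,q]$. By analyticity,
\begin{equation}\label{line}
A_0(p+\theta\xi)=A_0p-\theta\xi'\qquad\hbox{for all }\theta\in\R .
\end{equation}

Now let $\tilde p,\tilde q,\tilde\xi$ be another such family, over any point of $Y$. By (\ref{line}) and monotonicity,
$$
\big\langle A_0p-A_0\tilde p-\theta\xi'+\tilde\theta\tilde\xi',\ p-\tilde p+\theta\xi-\tilde\theta\tilde\xi\big\rangle\ge0
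\qquad\hbox{for all }\theta,\tilde\theta\in\R .
$$
This polynomial has no term in $\theta^2$ or $\tilde\theta^2$. Being nonnegative, it has no term in $\theta\tilde\theta$ either. That is,
$$
\frac{d}{dt}\langle\xi,\tilde\xi\rangle=\langle\xi',\tilde\xi\rangle+\langle\xi,\tilde\xi'\rangle=0 .
$$
Apply this to two translates of $\xi$. We find that
$$
|\xi(t+\tau)-\xi(t+\tau')|=|\xi(\tau)-\xi(\tau')|\qquad\hbox{for all }t,\tau,\tau'\in\R .
$$
The range of $\xi$ is precompact, so its translates form a precompact set in the supremum norm. By Bochner's criterion, $\xi$ is almost periodic.

It remains to pass from differences of solutions to solutions. Let $c(y)$ be the centre of the smallest closed ball containing $\Omega_y$. In a Hilbert space this point is unique, lies in the closed convex hull of $\Omega_y$, and depends continuously on $\Omega_y$. So $t\mapsto c(y_t)$ is almost periodic. The isometry $U_t$ extends to an affine isometry between the closed convex hulls, and the extension maps $c(y)$ to $c(y_t)$. Given $\varepsilon>0$, choose a convex combination $\sum\alpha_lq_l$ of points of $\Omega_y$ within $\varepsilon$ of $c(y)$. Then
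$$
\Big|p(t)-c(y_t)-\sum_l\alpha_l\big(p(t)-q_l(t)\big)\Big|\le\varepsilon\qquad\hbox{for all }t\in\R .
$$
Thus $p(\cdot)$ is a uniform limit of almost periodic functions.
\end{proof}

In finite dimension we obtain in particular the following.

\begin{corollary}\label{poly}
Let $A:\R^N\to\R^N$ be a monotone map which is polynomial, or more generally real-analytic. For every almost periodic $f$, all solutions of (\ref{eq}) which are bounded on $[0,\infty)$ are asymptotically almost periodic.
\end{corollary}

\end{document}
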